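\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Lift}{Lift}

\begin{document}

\title{Determinants, traces, and stable resolutions of perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

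\begin{abstract}
We give an elementary proof of the theorem of Lieblich and Olsson that, on any ringed site, the trace carries the deformation theory of a perfect complex to that of its determinant. We show that a perfect complex acquires a global resolution, finite up to a standard contractible complex, on a gerbe with perfect automorphism groups. Pullback to such a gerbe is injective on $H^1$ and $H^2$, and there the theorem follows from the identity $\det(1+u)=1+\tr(u)$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pg}
Lieblich and Olsson \cite{LO} proved that the trace converts the deformation theory of a perfect complex into that of its determinant. For a vector bundle this is a direct consequence of the identity
\begin{equation}\label{E:basic}
\det(1+u)=1+\tr(u),
\end{equation}
valid for a matrix $u$ with entries in a square-zero ideal. We show here that the general case reduces to the same identity by elementary means.
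\end{pg}

\begin{pg}
Fix a site $\bS$, a surjection $\cO'\to\cO$ of sheaves of commutative rings whose kernel $K$ has square zero, and a perfect complex $E$ of $\cO$-modules. By a \emph{deformation} of $E$ we mean a perfect complex $E'$ over $\cO'$ together with an isomorphism $\sigma:E'\lotimes_{\cO'}\cO\to E$ in the derived category. There are three standard constructions, recalled in Section \ref{S:definitions}:
\begin{enumerate}
\item[(i)] the obstruction $\omega(E)\in\Ext^2(E,E\lotimes K)$ to finding a deformation;
\item[(ii)] an action $*$ of $\Ext^1(E,E\lotimes K)$ on the isomorphism classes of deformations, simply transitive if there are any;
\item[(iii)] an automorphism $1+u$ of any deformation for each $u\in\Ext^0(E,E\lotimes K)$. When $\Ext^{-1}(E,E)=0$, this identifies $\Ext^0(E,E\lotimes K)$ with the automorphism group.
\end{enumerate}
They apply equally to the invertible module $\det E$, for which the relevant groups are the $H^i(\bS,K)$. The two theories are linked by Illusie's trace maps $\tr:\Ext^i(E,E\lotimes K)\to H^i(\bS,K)$.
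\end{pg}

\begin{thm}[{\cite[Theorem 1.6]{LO}}]\label{T:main}
{\rm (i)} The classes $\tr(\omega(E))$ and $\omega(\det E)$ in $H^2(\bS,K)$ are equal.

{\rm (ii)} For every deformation $(E',\sigma)$ and every $\alpha\in\Ext^1(E,E\lotimes K)$,
\[
\det(\alpha*(E',\sigma))\simeq\tr(\alpha)*(\det E',\det\sigma).
\]

{\rm (iii)} For every deformation $(E',\sigma)$ and every $u\in\Ext^0(E,E\lotimes K)$, the automorphism $1+u$ of $E'$ has determinant $1+\tr(u)$.
\end{thm}

Nothing is assumed about the ringed site, and (iii) holds whether or not $\Ext^{-1}(E,E)$ vanishes.

\begin{pg}
For complexes with a global resolution by vector bundles, results of this kind are found in \cite{Thomas,HT,Langholf} and \cite[\S 11]{LO}. Under the same hypothesis Kuhn \cite{Kuhn} proves the analogue for Atiyah classes on algebraic stacks. Versions in derived algebraic geometry, in characteristic $0$, are given in \cite[Proposition 3.2]{STV} and \cite{Heleodoro}. The only proof we know of the full statement is that of \cite{LO}. It works with $\infty$-categories of modules over sheaves of simplicial rings, compares several constructions of the $K$-theory spectrum, and uses the theorem of Bhatt and Lurie that $K$-theory is left Kan extended from smooth algebras. The proof below uses only ordinary complexes, torsors and gerbes, and elementary matrices.
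\end{pg}

\begin{pg}
The difficulty is that $E$ need not have a global resolution. We produce one by passing to a category of local resolutions of $E$, which carries a tautological global one. The ranks of local resolutions may be unbounded, so we stabilize them by a fixed infinite sum of complexes $\cO\xrightarrow{1}\cO$. We call the resulting complexes \emph{stably strict} (see \ref{P:tail}), and the classical argument applies to them. The main point is that this change of site loses no information in the degrees that concern us.
\end{pg}

\begin{thm}\label{T:resolution}
Let $E$ be a perfect complex on a ringed site $(\bS,\cO)$. There is a category fibered in groupoids $\pi:\bM\to\bS$ such that
\begin{enumerate}
\item[(a)] $\pi^{-1}E$ is represented by a stably strict complex, and
\item[(b)] $H^i(\bS,A)\to H^i(\bM,\pi^{-1}A)$ is injective for $i=1,2$ and every abelian sheaf $A$.
\end{enumerate}
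\end{thm}

\begin{pg}
We have not found Theorem \ref{T:resolution} in the literature, but its ingredients are old. Stabilization by elementary complexes comes from Whitehead's simple homotopy theory \cite{Whitehead}. We compare two resolutions by a form of Schanuel's lemma, and we use the relation between $1+vq$ and $1+qv$ known from Vaserstein's work \cite{Vaserstein}. The use of perfect groups to change a space without losing cohomology is the idea behind Quillen's plus construction, which also enters \cite[\S 4]{LO}, and behind the theorem of Kan and Thurston \cite{KT}. Our treatment of stably strict complexes adapts the argument by the stupid filtration in \cite[\S 11]{LO}, and Lemma \ref{L:patch} is a case of Milnor patching \cite[\S 2]{Milnor} for complexes. The proof does not use any result of \cite{LO}.
\end{pg}

\begin{pg}
Section \ref{S:definitions} recalls the definitions, and Section \ref{S:strict} treats stably strict complexes. Theorem \ref{T:resolution} is proved in Section \ref{S:gerbe}, and Theorem \ref{T:main} is deduced from it in Section \ref{S:proof}.
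\end{pg}

\subsection{Conventions}\label{SS:conventions}
A complex is \emph{flat} if it is K-flat and has flat terms; every complex has a flat resolution \cite{Stacks}. A complex or graded module is \emph{strictly perfect} if it is bounded and its terms are direct summands of finite free modules. Over $U\in\bS$ such a complex $Q$ amounts to a bounded complex of finitely generated projective $\cO(U)$-modules. The functor $\sHom^\bullet(Q,-)$ is exact and computes $R\sHom(Q,-)$. Hence a morphism out of $Q$ in the derived category is locally a chain map, locally unique up to homotopy, and $Q$ is locally contractible if it is acyclic. A \emph{graded map} has degree $0$ but need not commute with differentials.

We use the following facts from \cite[III 3.5, IV 3.4]{Giraud}. A torsor or gerbe $\cG$ under an abelian sheaf $A$ has a class $\cl(\cG)$ in $H^1(\bS,A)$ or $H^2(\bS,A)$, which vanishes exactly when $\cG$ has a global object. Every class arises in this way. The formation of $\cl$ commutes with pullback and with morphisms of torsors or gerbes lying over a homomorphism $A\to A'$. If $0\to A\to B\to C\to0$ is exact and $\Sigma$ is a $C$-torsor, then the boundary of $\cl(\Sigma)$ is the class of the quotient stack $[\Sigma/B]$.

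Such identifications involve universal signs, which we suppress. They cancel in the end, because we always apply the same formula to a complex and to its determinant.

\section{Determinants and deformations of complexes}\label{S:definitions}

\begin{pg}\label{P:det}
Over a ring, Knudsen and Mumford \cite[Chapter I]{KM} make
\[
\det Q=\textstyle\bigotimes_i(\det Q^i)^{(-1)^i}
\]
into a functor on strictly perfect complexes and quasi-isomorphisms. To each exact sequence $0\to Q_1\to Q_2\to Q_3\to0$ they attach an isomorphism $\det Q_2\simeq\det Q_1\otimes\det Q_3$, natural for quasi-isomorphisms. These data commute with base change, and homotopic maps have the same determinant. For isomorphisms of complexes and for exact sequences the data are defined term by term, so they make sense for graded modules.

On a ringed site, two strictly perfect representatives of $E|_U$ are locally related by a homotopy equivalence over $E$, locally unique up to homotopy. Their determinants therefore glue to an invertible module $\det E$. It is functorial for isomorphisms in the derived category and commutes with base change.

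The trace \cite[V, 3.7.3]{Illusie} is induced by the evaluation map
\[
R\sHom(E,E\lotimes K)\simeq E\lotimes K\lotimes E^\vee\to K.
\]
\end{pg}

\begin{pg}\label{P:obstruction}
We use Gabber's definition of the obstruction, reported in \cite[9.11]{LO}. Represent $E$ by a flat complex $F$. Choose a surjection $G\to F$ from a complex of flat $\cO'$-modules, and let $J$ be its kernel. Then $KG\subset J$, and $KG=K\otimes G$ gives $KG/KJ=F\otimes K$. We obtain an exact sequence of complexes of $\cO$-modules
\begin{equation}\label{E:gabber}
0\to F\otimes K\to J/KJ\to G/KG\to F\to0,
\end{equation}
and $\omega(E)$ is its class. Two choices of $G$ give the same class, since both map to their direct sum.

There is a functorial choice, the contractible complex with
\[
G^i=\cO'[F^i]\oplus d\,\cO'[F^{i-1}].
\]
Here $\cO'[F^i]$ is the free module on the sheaf of sets $F^i$, and its generator $\langle x\rangle$ maps to $x$. This choice shows that the class does not depend on $F$ and is natural in $E$.
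\end{pg}

\begin{pg}\label{P:difference}
A deformation $(E',\sigma)$ gives a distinguished triangle
\[
E\lotimes K\xrightarrow{\ \iota\ }E'\xrightarrow{\ \rho\ }E\xrightarrow{\ \partial\ }E\lotimes K[1]
\]
in $D(\cO')$. The automorphism denoted $1+u$ above is $1+\iota u\rho$. The \emph{difference} of two deformations is
\[
\delta(E_1',E_2')=\partial_2\rho_1\in\Ext^1_{\cO'}(E_1',E\lotimes K)=\Ext^1_{\cO}(E,E\lotimes K),
\]
and $\alpha*E'$ is characterized by $\delta(E',\alpha*E')=\alpha$. Thus Theorem \ref{T:main} (ii) is the formula
\begin{equation}\label{E:difference}
\tr\delta(E_1',E_2')=\delta(\det E_1',\det E_2').
\end{equation}
\end{pg}

\begin{rem}
These notions agree with those of \cite{LO}, which are introduced differently. The determinant there is the sheafification of a construction over rings that factors through $K$-theory and extends the top exterior power. It is therefore a determinant functor \cite{MTW}, and such an extension is canonically unique \cite[2.3]{Knudsen}.

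The obstruction of \cite[9.9]{LO} is the class of a sequence
\[
0\to F\otimes K\to F\otimes I\to\widetilde F/(F\otimes K)\to F\to0,
\]
where $I\supset K$ is an acyclic complex and $\widetilde F$ lifts $F$ to the pushout of $\cO'$ along $K\to I$. As observed there, this sequence receives a map from \eqref{E:gabber} once $G\to F$ is chosen to factor through $\widetilde F$.

Finally, in \cite[9.5]{LO} the deformation $\alpha*E'$ comes from a complex over $\cO'\times_\cO\cO'\simeq\cO'\times_\cO\cO[K]$. As an extension of $E'$ by $E\lotimes K$, this complex has class $\delta(E',\alpha*E')$ by the first description of the ring, and class $\alpha$ by the second.
\end{rem}

\section{Determinants and traces: the stably strict case}\label{S:strict}

\begin{pg}\label{P:tail}
For $m\geq1$ let $T_m$ be the contractible complex with basis $e_m,de_m$. The degrees of the $e_m$ are fixed once and for all so that every integer occurs infinitely often. Put
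\[
T_{>n}=\bigoplus_{k>n}T_k,\qquad T_{(n,m]}=\bigoplus_{n<k\leq m}T_k,\qquad T=T_{>0}.
\]
We use the same notation over any ring or sheaf of rings.

A \emph{germ} in a graded module $P$ is a global section of the sheaf $\varinjlim_n\sHom^0(T_{>n},P)$. A \emph{tail} of $P$ is a germ $t$ that is locally given by an injection $T_{>n}\to P$ with strictly perfect cokernel $P_{\leq n}$. Locally, then, $P\simeq P_{\leq n}\oplus T_{>n}$ as graded modules. A \emph{stably strict complex} is a complex $P$ with a tail given locally by chain maps. Such a complex is flat, and it is perfect because $P\to P_{\leq n}$ is a quasi-isomorphism.
\end{pg}

\begin{pg}\label{P:trace}
Let $P$ be stably strict. For a complex $N$, let $\cH(N)\subset\sHom^\bullet(P,N)$ be the subcomplex of maps that locally vanish on some $T_{>n}$. Locally
\[
\cH(N)=\varinjlim_n\sHom^\bullet(P_{\leq n},N).
\]
Hence $\cH$ is exact, it computes $R\sHom(P,-)$, and $\cH(N)=N\otimes\cH(\cO)$ with $\cH(\cO)$ flat. So the trace is represented by the chain map $\cH(P\otimes K)\to K$ given by evaluation. This map vanishes outside degree $0$, where it is
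\[
\str:\cH^0(P\otimes K)\to K,\qquad u\mapsto\sum_i(-1)^i\tr\bigl(u:P^i_{\leq n}\to P^i_{\leq n}\otimes K\bigr)\quad(n\gg0).
\]
We write $\cH^{\geq0}(N)\subset\cH(N)$ for the subcomplex of terms of degree $\geq 0$. It maps onto its term $\cH^0(N)$, and on $\cH^{\geq0}(P\otimes K)$ the trace is this projection followed by $\str$.
\end{pg}

\begin{pg}
A graded module $P$ with a tail has a determinant, obtained by gluing the $\det P_{\leq n}$ along
\[
\det P_{\leq n+1}\simeq\det T_{n+1}\otimes\det P_{\leq n}\simeq\det P_{\leq n}.
\]
Here $\det T_{n+1}$ is trivialized by the quasi-isomorphism $T_{n+1}\to0$. This construction commutes with base change and is functorial for graded isomorphisms preserving tails. If $P$ is a stably strict complex, the displayed map is the determinant of the quasi-isomorphism $P_{\leq n+1}\to P_{\leq n}$, so we recover the determinant of \ref{P:det}.

Suppose that $P'$ is a graded $\cO'$-module with a tail, with reduction $P$, and let $u\in\cH^0(P\otimes K)$. Then $1+u$ is an automorphism of $P'$ preserving the tail, and \eqref{E:basic} gives
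\begin{equation}\label{E:str}
\det(1+u)=1+\str(u).
\end{equation}
\end{pg}

\begin{lem}\label{L:torsor}
Let $0\to N\to B\to P\to0$ be an exact sequence of complexes, with $P$ stably strict, and let $\tilde t$ be a germ of chain maps to $B$ lifting the tail $t$. Let $\Sigma$ be the sheaf of graded sections $s:P\to B$ with $st=\tilde t$. Then $\Sigma$ is an $\cH^0(N)$-torsor, and some class in $H^1(\bS,\cH^{\geq0}(N))$ maps both to $\cl(\Sigma)$ and to the class of the sequence in $H^1(\bS,\cH(N))=\Ext^1(P,N)$.
\end{lem}

\begin{proof}
The local decomposition $P\simeq P_{\leq n}\oplus T_{>n}$ shows that $\Sigma$ has local sections, so it is a torsor. Let $\cB^0$ be the sheaf of pairs $(s,r)$, where $r\in\cO$ and $s:P\to B$ is a graded lift of $r\cdot1_P$ with $st=r\tilde t$. For such a pair $ds-sd$ lies in $\cH^1(N)$. Taking this as differential, and $\cB^i=\cH^i(N)$ for $i>0$, we obtain an exact sequence of complexes
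\[
0\to\cH^{\geq0}(N)\to\cB\to\cO\to0.
\]
Its class has both properties. Indeed, the fiber of $\cB^0$ over $1$ is $\Sigma$. And after tensoring with $P$, evaluation maps this sequence to the given one, by the identity on $P$.
\end{proof}

\begin{prop}\label{P:one}
If $P$ is a stably strict complex over $\cO$, then $\tr\omega(P)=\omega(\det P)$.
\end{prop}

\begin{proof}
Let $L=\det P$, and let $\Lift(L)$ be the gerbe of liftings of $L$ to an invertible $\cO'$-module, which is banded by $1+K\simeq K$. It suffices to prove that
\begin{equation}\label{E:lift}
\tr\omega(P)=\cl(\Lift(L)),
\end{equation}
since the same formula for the complex $L\oplus T$ reads $\omega(L)=\cl(\Lift(L))$.

Take the functorial $G\to P$ of \ref{P:obstruction}. The formula $e_m\mapsto\langle t(e_m)\rangle$ lifts the tail to a germ $\tilde t$ of chain maps to $G$, over $\cO'$. Break \eqref{E:gabber} into
\[
0\to N\to G/KG\to P\to0\qquad\text{and}\qquad0\to P\otimes K\to J/KJ\to N\to0.
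\]
Apply Lemma \ref{L:torsor} to the first sequence and the reduction of $\tilde t$. The second sequence gives compatible boundary maps $\partial$ for the three exact functors $\cH$, $\cH^{\geq0}$ and $\cH^0$. Hence $\omega(P)$ and $\partial\cl(\Sigma)$ come from one class in $H^2(\bS,\cH^{\geq0}(P\otimes K))$, and by \ref{P:trace}
\[
\tr\omega(P)=\str(\partial\cl(\Sigma))=\str\bigl(\cl[\Sigma/\cH^0(J/KJ)]\bigr).
\]
It remains to give a morphism of gerbes $[\Sigma/\cH^0(J/KJ)]\to\Lift(L)$ lying over $\str$.

For a local section $s$ of $\Sigma$, let $P_s'\subset G/KJ$ be the inverse image of $s(P)\subset G/KG$. This graded $\cO'$-module is an extension of $P$ by $P\otimes K$ in which $kg=\bar g\otimes k$ for $k\in K$, where $\bar g$ is the image of $g$ in $P$. The germ $\tilde t$ lands in $P_s'$. Locally write $P=Q\oplus T_{>n}$ as graded modules. Lift $Q$ to a strictly perfect graded $\cO'$-module $Q'$ by lifting idempotents, and lift $Q'\to P$ to $P_s'$. Together with $\tilde t$ this gives a map $Q'\oplus T_{>n}\to P_s'$ over $\cO'$, which is an isomorphism by the five lemma. Thus $\tilde t$ is a tail of $P'_s$, the reduction of $P_s'$ is $P$, and $\det P_s'$ is an object of $\Lift(L)$.

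A section $b$ of $\cH^0(J/KJ)$, with image $\bar b$ in $\cH^0(N)$, defines an isomorphism
\[
P_s'\to P'_{s+\bar b},\qquad g\mapsto g+b(\bar g).
\]
It preserves tails and reduces to the identity, and sums of sections $b$ correspond to composites. Taking determinants, we get a morphism of gerbes. If $\bar b=0$, then $b\in\cH^0(P\otimes K)$ and the isomorphism is $1+b$. So the morphism lies over $\str$ by \eqref{E:str}.
\end{proof}

\begin{prop}\label{P:two}
Let $P_1'$ and $P_2'$ be stably strict complexes over $\cO'$ with the same reduction $P$, tails included. Then $\tr\delta(P_1',P_2')=\delta(\det P_1',\det P_2')$.
\end{prop}

\begin{proof}
By definition $\delta(P_1',P_2')$ is the class of
\[
0\to P\otimes K\to P_1'\times_PP_2'\to P_1'\to0.
\]
Apply Lemma \ref{L:torsor} over $\cO'$, taking for $\tilde t$ the pair of tails. The complex $\cH(P\otimes K)$ is the same whether it is formed from $P_1'$ or from $P$, so $\tr\delta(P_1',P_2')=\str(\cl(\Sigma))$. Here $\Sigma$ is the sheaf of graded maps $P_1'\to P_2'$ that preserve tails and reduce to the identity, and these are isomorphisms by the five lemma. By \eqref{E:str}, the determinant is a $\str$-equivariant map from $\Sigma$ to the $K$-torsor $\Theta$ of isomorphisms $\det P_1'\to\det P_2'$ reducing to the identity. Hence $\tr\delta(P_1',P_2')=\cl(\Theta)$. The same formula for the complexes $(\det P_j')\oplus T$ reads $\delta(\det P_1',\det P_2')=\cl(\Theta)$.
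\end{proof}

\section{The gerbe of resolutions}\label{S:gerbe}

\begin{pg}
We begin with some linear algebra over a ring $R$. Two finitely generated projective modules have the same class in $K_0(R)$ if and only if they become isomorphic after adding a finite free module. By Whitehead's lemma \cite[\S 3]{Milnor}, the elementary matrices generate the commutator subgroup of $GL(R)=\varinjlim GL_n(R)$; the quotient is $K_1(R)$. For an automorphism $g$ of $T_{(n,m]}$ put
\[
\kappa(g)=([g^i])_{i\neq0}\in\textstyle\bigoplus_{i\neq0}K_1(R).
\]
Degree $0$ is omitted because, for any abelian group $A$, the map
\begin{equation}\label{E:bijection}
\textstyle\bigoplus_{i\in\mathbf Z}A\to\bigoplus_{i\neq0}A,\qquad(x_i)\mapsto(x_i+x_{i+1})
\end{equation}
is bijective. One solves for the $x_i$ with $i>0$ by descending induction, and for those with $i\leq0$ by ascending induction.
\end{pg}

\begin{lem}\label{L:linear}
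Let all complexes be strictly perfect over $R$, and fix $n\geq0$.
\begin{enumerate}
\item[(a)] For every complex $Q$ there are a contractible $D$ and an $m$ with $Q^i\oplus D^i\simeq T^i_{(0,m]}$ for all $i\neq0$.
\item[(b)] If $D$ is contractible and $[D^i]=[T^i_{(n,m]}]$ in $K_0(R)$ for all $i\neq0$, then $D\oplus T_{(m,l]}\simeq T_{(n,l]}$ for some $l$.
\item[(c)] Every element of $\bigoplus_{i\neq0}K_1(R)$ is $\kappa(g)$ for an automorphism $g$ of some $T_{(n,m]}$. If $\kappa(g)=0$, then after increasing $m$ and extending $g$ by the identity, $g$ is a product of automorphisms $1+u$, where $u$ is a chain map $T_k\to T_l$ with $k\neq l$.
\end{enumerate}
\end{lem}

\begin{proof}
A contractible complex with cycles $Z^i$ is isomorphic to the complex with terms $Z^i\oplus Z^{i+1}$ and differential $(x,y)\mapsto(y,0)$. Adding $T_{(m,l]}$ for large $l$ adds an arbitrarily large free module to each of any finite set of the $Z^i$.

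(a) Use \eqref{E:bijection} to solve $x_i+x_{i+1}=-[Q^i]$ for $i\neq0$. For large $m$, each $x_i+[Z^i(T_{(0,m]})]$ is the class of a projective module, and we let $D$ have these modules as cycles. Then $Q^i\oplus D^i$ and $T^i_{(0,m]}$ have the same class for $i\neq0$. They become isomorphic when we add a suitable $T_{(m,l]}$ to $D$ and replace $m$ by $l$.

(b) By \eqref{E:bijection}, the cycles of $D$ and of $T_{(n,m]}$ have the same classes, so they become isomorphic after adding some $T_{(m,l]}$.

(c) The automorphisms of $T_{(n,m]}$ are given by
\[
g^i=\begin{pmatrix}a_i&b_i\\0&a_{i+1}\end{pmatrix},
\]
with arbitrary $a_i\in GL(Z^i)$ and $b_i:Z^{i+1}\to Z^i$. Thus $\kappa(g)$ is the image of $([a_i])$ under \eqref{E:bijection}, which gives the first claim. If $\kappa(g)=0$, then all $[a_i]$ vanish, so after increasing $m$ each $a_i$ is a product of elementary matrices. Then $g$ is a product of automorphisms given either by one elementary matrix in one $a_i$ or by one entry of one $b_i$. Both kinds have the stated form.
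\end{proof}

\begin{pg}
Now let $E$ be a perfect complex on $(\bS,\cO)$, and fix a complex $F$ representing $E[-1]$. We record a local resolution $Q[-1]\to F$ by its cone. A \emph{model of level $n$} over $U\in\bS$ is an acyclic complex $W$ of $\cO_U$-modules such that
\begin{itemize}
\item $W=F|_U\oplus Q$ as a graded module, with $F|_U$ a subcomplex;
\item the quotient complex $Q$ is strictly perfect, and $Q^i=T^i_{(0,n]}$ for all $i\neq0$.
\end{itemize}
Its \emph{stabilizations} are the models $W\oplus T_{(n,m]}$ of level $m\geq n$.

An isomorphism between models of level $n$ is an isomorphism of complexes $\gamma$ that is the identity on $F$. It induces an automorphism of $T^i_{(0,n]}$ for each $i\neq0$, and so has an invariant $\kappa(\gamma)\in\bigoplus_{i\neq0}K_1(\cO(U))$. This invariant is additive under composition and unchanged by stabilization.

Let $\bM(U)$ be the following groupoid. Its objects are the models over $U$, of any level. Its morphisms are the isomorphisms $\gamma$ between stabilizations with $\kappa(\gamma)=0$, where $\gamma$ is identified with its stabilizations $\gamma\oplus1$. Under restriction these groupoids form a fibered category $\pi:\bM\to\bS$. We give $\bM$ the inherited topology, so that $\bM/W\simeq\bS/U$ and $(\pi^{-1}A)(W)=A(U)$ for $W\in\bM(U)$.
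\end{pg}

\begin{prop}\label{P:gerbe}
{\rm (a)} Models exist locally on $\bS$.

{\rm (b)} Any two objects of $\bM(U)$ are locally isomorphic.

{\rm (c)} Every automorphism in $\bM(U)$ is locally a product of commutators.
\end{prop}

\begin{proof}
We localize freely throughout.

(a) Choose a quasi-isomorphism $Q[-1]\to F$ with $Q$ strictly perfect. Add a contractible complex to $Q$ as in Lemma \ref{L:linear} (a), and take the cone.

For the other two parts, note that if $W$ is a model of level $n$, then every endomorphism of $W$ that kills $F$ factors into chain maps
\begin{equation}\label{E:factor}
W\xrightarrow{\ q\ }C\xrightarrow{\ v\ }W,\qquad C=T_{(n,m]},\quad q(F)=0.
\end{equation}
Indeed, the induced map $Q\to W$ is null-homotopic because $W$ is acyclic. It therefore factors through the cone of $1_Q$, which is contractible and hence a direct summand of some $T_{(n,m]}$.

(b) Let $W_1,W_2$ be models of the same level $n$, with quotients $Q_1,Q_2$. Extend the identity of $F$ to a graded map $f:W_1\to W_2$. Then $df-fd$ is a cocycle in the acyclic complex $\sHom^\bullet(Q_1,W_2)$, so we can correct $f$ to a chain map that is still the identity on $F$. Choose $h:W_2\to W_1$ in the same way, and write $1-hf=vq$ as in \eqref{E:factor}. Then $(f,q):W_1\to W_2\oplus C$ has the retraction $(h,v)$. We get an isomorphism
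\[
W_1\oplus D\simeq W_2\oplus C
\]
that is the identity on $F$, with $D$ acyclic. Dividing by $F$ gives $Q_1\oplus D\simeq Q_2\oplus C$. So $D$ is strictly perfect, hence contractible, and $[D^i]=[C^i]$ for $i\neq0$. Lemma \ref{L:linear} (b) now gives an isomorphism of models $W_1\oplus T_{(n,l]}\simeq W_2\oplus T_{(n,l]}$. By Lemma \ref{L:linear} (c), its direct sum with a suitable automorphism of some $T_{(l,l']}$ has $\kappa=0$.

(c) Let $\Gamma$ be the automorphism group of $W$ in $\bM(U)$, and let $\gamma\in\Gamma$. After stabilizing $W$, write $\gamma=1+vq$ as in \eqref{E:factor}. On $W\oplus C$ we have
\[
\begin{pmatrix}1&-v\\0&1\end{pmatrix}
\begin{pmatrix}1+vq&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\q&1\end{pmatrix}
=
\begin{pmatrix}1&0\\q&1\end{pmatrix}
\begin{pmatrix}1&0\\0&1+qv\end{pmatrix}
\begin{pmatrix}1&-v\\0&1\end{pmatrix}.
\]
The unipotent matrices here fix $F$ and have $\kappa=0$, so they lie in $\Gamma$. Hence $1+qv$ is an automorphism of $C$ with $\kappa=0$, and
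\begin{equation}\label{E:swap}
1+vq\equiv1_W\oplus(1+qv)\pmod{[\Gamma,\Gamma]}.
\end{equation}
By Lemma \ref{L:linear} (c) we are reduced to an automorphism $1+u$ of a stabilization of $W$, where $u:T_k\to T_l$ and $k\neq l$. Factor $u$ as in \eqref{E:factor}, letting $q$ project onto $T_k$ and carry it to a copy of $T_k$ of larger index, and letting $v$ be $u$ on that copy and zero on the other summands. Then $qv=0$, so \eqref{E:swap} gives $1+u\in[\Gamma,\Gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:resolution}]
(a) To a model $W$ of level $n$ attach the complex $W\oplus T_{>n}$. This is functorial on $\bM(U)$ and compatible with restriction, so it defines an acyclic complex on $\bM$ containing $\pi^{-1}F$. The quotient $P$ represents $\pi^{-1}F[1]=\pi^{-1}E$, and over $W$ it equals $Q\oplus T_{>n}$. Every morphism of $\bM(U)$ acts as the identity on some $T_{>m}$, so the inclusions $T_{>n}\to P$ define a tail.

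(b) Let $\cG$ be an $A$-torsor or $A$-gerbe that becomes trivial on $\bM$. This means that there is a functor $\phi:\bM\to\cG$ over $\bS$. The automorphism sheaves of $\cG$ are abelian, so by Proposition \ref{P:gerbe} (c) the functor $\phi$ sends every automorphism to the identity. Given $W_1,W_2\in\bM(U)$, all local isomorphisms $W_1\simeq W_2$ therefore have the same image under $\phi$. By Proposition \ref{P:gerbe} (b), these images glue to a canonical isomorphism $\phi(W_1)\simeq\phi(W_2)$, which is an equality in the case of a torsor. These isomorphisms are transitive and compatible with restriction. Since models exist locally, the objects $\phi(W)$ descend to a global object of $\cG$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{pg}
For (i), choose $\pi:\bM\to\bS$ as in Theorem \ref{T:resolution}. The functor $\pi^{-1}$ is exact and is locally just restriction, so it commutes with the constructions of Section \ref{S:definitions}. Thus $\tr\omega(E)-\omega(\det E)$ pulls back to the corresponding class for $\pi^{-1}E$ and the extension $\pi^{-1}\cO'\to\pi^{-1}\cO$. That class is zero by Proposition \ref{P:one}, and pullback is injective on $H^2$.
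\end{pg}

For (ii) we must resolve two deformations at once. We do so by viewing them as a single complex over $\cO''=\cO'\times_\cO\cO'$.

\begin{lem}\label{L:patch}
Given deformations $E_1',E_2'$ of $E$, there is a deformation $E''$ of $E$ to $\cO''$ whose base changes along the two projections $\cO''\to\cO'$ are isomorphic, as deformations, to $E_1'$ and $E_2'$.
\end{lem}

\begin{proof}
Represent $E_2'$ by a flat complex $F_2$, so that $F=F_2/KF_2$ represents $E$. Represent $\rho_1:E_1'\to E$ by a chain map $f:F_1\to F$ over $\cO'$, and put $E''=F_1\times_FF_2$. We must check that $E''$ is perfect and that its projections identify its derived base changes with $F_1$ and $F_2$. Compatibility with the maps to $F$ is then automatic. Both assertions are local.

Choose a quasi-isomorphism $a:Q_1\to F_1$ with $Q_1$ strictly perfect, and put $Q=Q_1/KQ_1$. Then $fa$ induces quasi-isomorphisms $Q\to F$ and $Q\otimes K\to F\otimes K$. Lift $fa$ to a graded map $b:Q_1\to F_2$. The $1$-cocycle $db-bd$ of $\sHom^\bullet(Q,F\otimes K)$ is, up to a coboundary, the image of a $1$-cocycle $z$ of $\sHom^\bullet(Q,Q\otimes K)$. After changing the lift $b$ we therefore have $db=b(d+z)$.

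Let $Q_2$ be $Q_1$ with the differential $d+z$. By the five lemma, $b:Q_2\to F_2$ and $(a,b):Q_1\times_QQ_2\to E''$ are quasi-isomorphisms. As a graded module $Q_1\times_QQ_2$ is $Q_1\otimes_{\cO'}\cO''$, so it is strictly perfect, and its two base changes are $Q_1$ and $Q_2$.
\end{proof}

\begin{pg}
To prove (ii) in the form \eqref{E:difference}, apply Theorem \ref{T:resolution} to the complex $E''$ on the ringed site $(\bS,\cO'')$. On $\bM$ it is represented by a stably strict complex. The two base changes of this complex are stably strict, have the same reduction, and represent the deformations $\pi^{-1}E_1'$ and $\pi^{-1}E_2'$. So \eqref{E:difference} holds on $\bM$ by Proposition \ref{P:two}. It then holds on $\bS$, because pullback is injective on $H^1$.
\end{pg}

\begin{pg}
Statement (iii) is an equality of sections of a sheaf, and can be checked locally. We may then assume that $E'$ is strictly perfect, with reduction $Q$, and that $u:Q\to Q\otimes K$ is a chain map. Now $1+u$ is an isomorphism of complexes, and \eqref{E:basic} gives
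\[
\det(1+u)=\prod_i\det(1+u^i)^{(-1)^i}=1+\sum_i(-1)^i\tr(u^i)=1+\tr(u).
\]
This completes the proof of Theorem \ref{T:main}. \qed
\end{pg}

\end{document}
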